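\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Tricanonical birationality of 3-folds]{Tricanonical birationality of 3-folds of general type with $p_g\geq 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
Let $V$ be a smooth projective 3-fold of general type with $p_g\ge 10$. We prove that $|3K_V|$ gives a birational map unless $V$ has a pencil of surfaces with $(K^2,p_g)=(1,2)$ or $(2,3)$, or the canonical model of $V$ is a hypersurface of degree $20$ in $\bP(1,1,1,4,10)$. The last exception has $p_g=10$, and $p_g\ge 11$ is the optimal range in which pencils are the only obstruction.
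\end{abstract}
\maketitle

\section{\bf Introduction}
We work over $\bC$. Let $V$ be a smooth projective 3-fold of general type and $\Phi_m$ the map given by $|mK_V|$. ``Birational'' always means birational onto the image. M.~Chen \cite{Ch} proved that $\Phi_6$ is birational if $p_g(V)\ge 3$, and that $\Phi_5$ is birational if $p_g(V)\ge 4$.

For $m<5$ there is an obstruction which persists for arbitrarily large $p_g$. A {\it pencil} on $V$ is a dominant rational map to a curve with irreducible general fibre $F$. If the $m$-canonical map of $F$ is not birational, neither is $\Phi_m$. Call $F$ an {\it $(a,b)$-surface} if its minimal model has $K^2=a$ and $p_g=b$. The obstruction comes from $(1,2)$-surfaces when $m=4$, and from $(1,2)$- and $(2,3)$-surfaces when $m=3$. To extend Chen's theorem to smaller $m$ is therefore to answer the following

\begin{question}\label{Q}
What is the least integer $p(m)$ such that, for $p_g(V)\ge p(m)$, the map $\Phi_m$ is birational unless $V$ has a pencil of surfaces with non-birational $m$-canonical map?
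\end{question}

In these terms \cite{Ch} gives $p(6)\le 3$ and $p(5)=4$. Chen and Zhang \cite{CZ1} showed that, for $p_g\ge 5$, $\Phi_4$ is non-birational exactly when a minimal model is fibred by genus $2$ curves of canonical degree $1$. Smaller genera are studied in \cite{CZ2,CHP,Yu}, always with $m\ge 4$. For 3-folds of very large volume, Todorov \cite{To} treated $\Phi_5$, and J.~Xu \cite{Xu} showed that pencils are the only obstruction for $\Phi_4$ and $\Phi_3$ (his volume bound for $\Phi_4$ is $30^3$); see also \cite{JL}. Our main result settles the case $m=3$, including the borderline genus.

\begin{thm}\label{Main}
Let $V$ be a smooth projective 3-fold of general type with $p_g(V)\ge 10$. Then $\Phi_3$ is not birational if and only if one of the following holds:

(1) $V$ has a pencil of $(1,2)$-surfaces or of $(2,3)$-surfaces;

(2) $p_g(V)=10$ and the canonical model of $V$ is a hypersurface of degree $20$ in $\bP(1,1,1,4,10)$.
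\end{thm}

Together with \cite{Ch} and \cite{CZ1}, this gives

\begin{cor}\label{Cor}
One has $p(3)=11$ and $p(4)=5$. If $p_g(V)\ge 11$, the least $m_0$ such that $\Phi_m$ is birational for all $m\ge m_0$ is

(1) equal to $5$ if $V$ has a pencil of $(1,2)$-surfaces;

(2) equal to $4$ if $V$ has a pencil of $(2,3)$-surfaces, but none of $(1,2)$-surfaces;

(3) at most $3$ otherwise.
\end{cor}

Both thresholds are forced by double covers. Note that a general member $F$ of a pencil on a minimal 3-fold $X$ has volume at least $K_X^2\cdot F$.

\begin{exmp}\label{E1}
Let $X\subset\bP(1,1,1,4,10)$ be a hypersurface of degree $20$ with canonical singularities. Then $K_X=\OO(3)$, $p_g=10$ and $K_X^3=\frac{27}2$. Forms of degree $9$ do not involve the last variable, so $\Phi_3$ factors through the double cover $X\to\bP(1,1,1,4)$. The general $X$ has a single singularity, of type $\frac12(1,1,1)$. Then $\OO(2)$ is Cartier and $K_X^2\cdot F\ge\frac94$ for every surface $F\subset X$. So $X$ has no pencil as in Theorem \ref{Main}(1).
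\end{exmp}

\begin{exmp}[\cite{Ch}]\label{E2}
The double cover $X$ of $\bP^3$ branched along a smooth surface of degree $10$ has $p_g=4$ and non-birational $\Phi_4$. As $K_X$ generates $\operatorname{Pic}X$ and $K_X^3=2$, it has no pencil of $(1,2)$-surfaces.
\end{exmp}

As in \cite{Ch}, we argue according to the dimension of the canonical image. The use of Kawamata's extension theorem comes from \cite{CZ2,CCJ}, and a related extension theorem for fibrations is in \cite[\S4]{JL}. The sharp bound rests on two further points: a lower bound for the degree of the canonical fibres (Lemma \ref{xi}), and a study of multiplier ideals of canonical curves on the surfaces out of reach of Reider's method (Section 3). We do not treat $m=2$, nor the exceptions with $p_g\le 9$.

\section{\bf The general method}
\begin{setup}\label{surf}{\bf Known results on surfaces.}
Let $F$ be a minimal surface of general type with $p_g(F)>0$, and $F_c$ its canonical model.

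(2.1.1) $|2K_F|$ and $|5K_F|$ are base point free, and $|3K_F|$ is birational unless $F$ is a $(1,2)$- or $(2,3)$-surface. One has $K_F^2\ge 2p_g-4$, and $K_F^2\ge 2p_g$ if $q>0$. See \cite{BHPV,Ci,De}.

(2.1.2) If $K_F^2=p_g=1$, then $F_c\subset\bP(1,2,2,3,3)$ is given by
$$z_1^2+xz_2l_1+g_1=z_2^2+xz_1l_2+g_2=0,$$
where the $l_i$ are linear and the $g_i$ are cubic forms in $x^2,y_1,y_2$ (\cite{Ca1}).

(2.1.3) If $K_F^2=2$ and $p_g=q=1$, then $F_c$ is a double cover of the symmetric square $E^{(2)}$ of an elliptic curve, and $K_{F_c}$ is the pull-back of $D=\{o+p\mid p\in E\}$. The branch curve $B$ has simple singularities and $B\cdot D=4$ (\cite{Ca2,Ho}).

(2.1.4) Let $L$ be a nef $\bQ$-divisor with $L^2>8$ on any smooth projective surface $S$, and let $p\ne p'$ be points off its fractional part. If $L\cdot\Gamma\ge2$ for each irreducible curve through one of them, and $L\cdot\Gamma\ge 4$ for each through both, then $|K_S+\lceil L\rceil|$ separates $p$ and $p'$ (\cite[Proposition 4]{Ma}).
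\end{setup}

\begin{setup}{\bf Known results in projective geometry.}

(2.2.1) A surface with rational hyperplane sections is covered by lines, or is the Veronese surface or a birational projection of it. A non-degenerate surface of degree $\le 9$ in $\bP^n$, $n\ge 9$, is covered by lines or is $\bP^2$ embedded by $|\OO(3)|$. See \cite{Na}.

(2.2.2) A 3-fold covered by a family of lines of dimension $\ge 3$ is $\bP^3$, a quadric, or is swept out by a one-parameter family of planes (B.~Segre, see \cite{Ro}).

(2.2.3) On a resolution of a surface of degree $h$, irreducible curves of degree $e<\sqrt h$ in a covering family have self-intersection $0$ by the Hodge index theorem. So they are the fibres of a fibration.
\end{setup}

\begin{setup}\label{van}{\bf Vanishing theorems.}
We write $\JJ(\Delta)$ for the multiplier ideal, and use Kawamata--Viehweg and Nadel vanishing and inversion of adjunction as in \cite[Chapter 9]{La}. Recall the following consequence. Let $F$ be a smooth prime divisor on a smooth projective variety $Y$, $N$ a divisor, and $\Delta\ge 0$ a $\bQ$-divisor not containing $F$, with $N-\Delta$ nef and big. Then every section of $(K_F+N|_F)\otimes\JJ(\Delta|_F)$ lifts to $H^0(K_Y+F+N)$.
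\end{setup}

\begin{lem}\label{conc}
Let $L$ be a nef and big $\bQ$-divisor on a smooth projective surface $S$, and $C$ a general fibre of a fibration on $S$. Assume $2<e:=L\cdot C\le 4$ and $L^2>e^2/(e-2)$. Then $|K_S+\lceil L\rceil|$ embeds $C$, away from a divisor independent of $C$.
\end{lem}
\begin{proof}
Let $L-tC=L_t^++L_t^-$ be the Zariski decomposition for $0\le t\le\mu$, where $\mu$ is the pseudo-effective threshold. By \cite[Theorem 6.4]{LM}, $v(t)=L^+_t\cdot C$ is concave and $L^2=2\int_0^\mu v$. Also $v\le v(0)=e$. Since $L^2>2e$, we have $\mu>1$.

Suppose $v(1)\le 2$. A supporting line at $t=1$ gives $v(t)\le\min\{e,2-s(t-1)\}$ for some $s\ge e-2$. Hence
$$L^2\le 2e+\frac{4-(e-2)^2}{s}\le\frac{e^2}{e-2},$$
a contradiction. So $v(1)>2$. By vanishing, $|K_S+\lceil L-L_1^-\rceil|$ cuts out on $C$ a complete system $|K_C+Q|$ with $\deg Q\ge 3$.
\end{proof}

The next lemma is the usual cutting down of log canonical centres (cf. \cite[\S10.4]{La}).

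\begin{lem}\label{point}
Let $L$ be an ample $\bQ$-divisor with $L^2>4$ on a projective surface, and $y$ a smooth point such that $L\cdot\Gamma\ge 2$ for all curves $\Gamma\ni y$. Then there is an effective $D\sim_\bQ\lambda L$ with $\lambda<1$ which is log canonical at $y$ and has $\JJ(D)=\mathfrak m_y$ near $y$.
\end{lem}
\begin{proof}
After rescaling, it is enough to make $y$ an isolated non-klt point. Take $D_0\sim_\bQ L$ of multiplicity $\nu>2$ at $y$, and let $c\le 2/\nu$ be its log canonical threshold there. We may assume $cD_0=\Gamma+D'$, where $\Gamma\ne0$ is the sum of the components through $y$ of coefficient $1$.

If $\Gamma$ is singular at $y$, add to $(1-\varepsilon)cD_0$ a small general divisor of multiplicity $2\varepsilon$ at $y$. Otherwise $\operatorname{mult}_yD'=c\nu-1$. Choose a rational $t$ with $1-c\nu/2<t<1-c$. Then $tL\cdot\Gamma>2-c\nu$. Riemann--Roch on $\Gamma$ and Serre vanishing give $D''\sim_\bQ tL$, with small coefficients and no component in common with $D_0$, such that $(D''\cdot\Gamma)_y>2-c\nu$. Thus $cD_0+D''$ is not log canonical at $y$, and $(1-\varepsilon)cD_0+D''$ works.
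\end{proof}

\begin{setup}\label{can}{\bf Set up for $\Phi_1$.}
Let $X$ be a minimal model of $V$ and $\pi:X'\to X$ a resolution on which the movable part $|M|$ of $|K_{X'}|$ is free. Put $P=\pi^*K_X$ and write
$$K_{X'}=P+E_\pi,\qquad P\sim_\bQ M+R,$$
where $R,E_\pi\ge0$ and $R+E_\pi$ is the fixed part of $|K_{X'}|$. We may assume that it has simple normal crossing support. Let $g:X'\to\Sigma\subset\bP^{p_g-1}$ be the morphism onto the canonical image, and $d=\dim\Sigma$. When $d=2$, let $C$ be a component of a general fibre of $g$ and set $\xi=P\cdot C$.

As $\Phi_1$ factors through $\Phi_3$, the latter is birational once it is birational on a general fibre of $g$.
\end{setup}

\begin{lem}\label{xi}
Assume that $d=2$, that $\Sigma$ is not covered by lines, and that its general hyperplane section is not rational. Then $\xi\ge\frac32$. If equality holds, then $C$ has genus $2$ and meets only one component $E$ of $R+E_\pi$. Moreover $E\cdot C=1$, and $E$ has coefficient $\frac32$ in $R$ and $\frac12$ in $E_\pi$.
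\end{lem}
\begin{proof}
Let $E$ be a component of $R+E_\pi$ dominating $\Sigma$, with coefficients $r_E$ in $R$ and $a_E$ in $E_\pi$. We claim that $r_E-a_E\ge 1$. This is clear unless $E$ is $\pi$-exceptional.

Take a general $S\in|M|$ and let $\bar S$ be the normalization of $\pi(S)$. The curve $\Gamma=E\cap S$ is not rational. The divisor $K_S+(R-E_\pi)|_S\sim_\bQ 2P|_S$ is the pull-back of its push-forward $K_{\bar S}+\Theta$. Since $X$ is smooth in codimension $2$, $\Theta$ is the conductor plus the restriction of the fixed part of $|K_X|$. In particular it is integral and effective.

Suppose that $\Gamma$ is contracted on $\bar S$. It survives on the minimal resolution of $\bar S$, where the crepant boundary $\Theta_1$ is effective. There
$$0=(K+\Theta_1)\cdot\Gamma\ge 2p_a(\Gamma)-2+(r_E-a_E-1)\Gamma^2,$$
and the claim follows from $\Gamma^2<0$. Otherwise $\pi(E)$ is a curve. The map $\Gamma\to\pi(E)$ has degree $\ge2$, for else the fibres of $E\to\pi(E)$ would map to lines covering $\Sigma$. So $\Gamma$ appears in the conductor, which again proves the claim.

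Summing over all such $E$, we get
$$2\xi-\deg K_C=(R-E_\pi)\cdot C\ge\sum E\cdot C\ge1.$$
The lemma follows, since $\deg K_C=(R+E_\pi)\cdot C\ge2$.
\end{proof}

\begin{setup}\label{pencil}{\bf Set up for a pencil.}
Given a pencil on $V$, let $f:Y\to T$ be obtained from a relative minimal model by resolving its isolated singularities. A general fibre $F$ is a minimal surface. By Kawamata's extension theorem \cite[Theorem A]{Ka}, $H^0(n(K_Y+F))\to H^0(nK_F)$ is surjective for $n\ge2$. So on the relative minimal model $K+F$ is non-negative on horizontal curves, hence nef. Thus $K_Y+F$ is the sum of a nef and big $\bQ$-divisor and an effective one disjoint from $F$.

We say that an effective $\bQ$-divisor $\Delta$ on $F$ has {\it type $(s,w)$} if it is the restriction of an effective $\bQ$-divisor
$$\widetilde\Delta\equiv s(K_Y+F)-wF$$
not containing $F$. Types are additive, and $w$ may be lowered by adding other fibres.

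Choose general fibres $F_1,F_2,\dots$ successively, and let $r_j$ be the rank of $H^0(K_Y-F_1-\dots-F_j)\to H^0(K_F)$ for general $F$. Then $\sum_{j\ge0}r_j=p_g(V)$. Put $r=r_0$ and $w_i=\#\{j\mid r_j\ge i\}$, so that
$$w_1\ge\dots\ge w_r\ge1,\qquad w_1+\dots+w_r=p_g(V).$$
The images of these maps refine to a flag $U_1\subset\dots\subset U_r$ with $\dim U_i=i$. We write $Z_i$ for the divisor of a non-zero element of $U_i$. It has type $(1,w_i)$.

If $w_1\ge3$, then $3K_Y\ge K_Y+2F_1+2F_2$ up to linear equivalence. Since $H^1(f_*\omega_Y\otimes\mathcal L)=0$ for $\deg\mathcal L>0$ (\cite{Ko}), $|3K_Y|$ separates general fibres of $f$. In that case it suffices to study $\Phi_3|_F$.
\end{setup}

\begin{thm}\label{Key}
Let $m\ge2$ and $w$ be integers, and let $\Delta$ have type $(s,w)$ with $s<m-1$. Then every section of $mK_F\otimes\JJ(\Delta)$ lifts to $H^0(mK_Y+(m-w)F)$. In particular the divisor of a non-zero such section has type $(m,w)$.
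\end{thm}
\begin{proof}
Put $N=(m-1)(K_Y+F)-wF$. Then $N-\widetilde\Delta\equiv(m-1-s)(K_Y+F)$ is nef and big up to an effective divisor disjoint from $F$. Add that divisor to $\widetilde\Delta$ and apply \ref{van}.
\end{proof}

\begin{cor}\label{curve}
Let $\Delta$ have type $(s,3)$, and let $\Delta\le\Delta^+\equiv tK_F$ with $t<2$. Let $C_1,\dots,C_j$ be curves with coefficient $1$ in $\Delta^+$ and $<1$ in $\Delta$. Take a log resolution $\sigma:\widetilde F\to F$ of $\Delta^+$ on which they are disjoint, and put $Q=2\sigma^*K_F-\lfloor\sigma^*\Delta^+\rfloor$. Then, up to a fixed divisor, the restriction of $H^0(3K_Y)$ to $\bigsqcup C_i$ contains $\bigoplus H^0(K_{C_i}+Q|_{C_i})$, and
$$Q\cdot C_i\ge(2-t)K_F\cdot C_i.$$
\end{cor}
\begin{proof}
We have $H^1(K_{\widetilde F}+Q)=0$ and $Q+\sum C_i\le 2\sigma^*K_F-\lfloor\sigma^*\Delta\rfloor$, with equal coefficients along the $C_i$. Apply Theorem \ref{Key} with $m=w=3$.
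\end{proof}

\section{\bf Pencils with small fibres}
We keep the notation of \ref{pencil}, and assume throughout this section that $p_g(V)>0$ and that $F$ is neither a $(1,2)$- nor a $(2,3)$-surface.

\begin{setup}\label{quot}{\bf Quotients by an involution} (cf. \cite{CCM}).
Let $\tau$ be an involution of $F$. Blow up its isolated fixed points and let $\hat G$ be the smooth quotient. The branch divisor is $B+N\sim2\delta$, where $N=\sum N_i$ consists of the disjoint $(-2)$-curves coming from those points and $B\cap N=\emptyset$. The divisor $L=K+\frac12B$ pulls back to the total transform of $K_F$. So $L$ is nef and $2L^2=K_F^2$.

Assume now that $\tau$ acts as $-1$ on $H^0(K_F)$. Then each $Z\in|K_F|$ corresponds to an effective $D\equiv L$ with $D+\frac12N\in|K+\delta|$. For a $(-1)$-curve $\Gamma$ we have
\begin{equation}\label{par}
N\cdot\Gamma\equiv 2D\cdot\Gamma \!\!\pmod 2,\qquad
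\Big(\Gamma+\tfrac12\sum(N_i\cdot\Gamma)N_i\Big)^2=\tfrac12\sum(N_i\cdot\Gamma)^2-1.
\end{equation}
If $L\cdot\Gamma=0$, the Hodge index theorem gives $N\cdot\Gamma=0$. Let $G$ be any surface obtained from $\hat G$ by successively contracting such curves, and keep the letters $B,N,L,D$. The properties above persist, except that $B$ may become singular.

Log discrepancies on $F$ are computed by the klt pair $(G,\frac12B)$. Hence, if an effective $\Xi\equiv sL$ corresponds to $\Delta$ on $F$, then:

(3.1.1) sections of $2L\otimes\JJ(\frac12B+\Xi)$ give sections of $2K_F\otimes\JJ(\Delta)$;

(3.1.2) $H^0(K_G+2L)$ is the invariant part of $H^0(3K_F)$, and its sections lying in $\JJ(\Xi)$ give sections lying in $\JJ(\Delta)$.

The cube of an element of $U_1$ is anti-invariant and lifts to $Y$. So $\Phi_3|_F$ is not composed with $\tau$ as soon as one non-zero invariant section of $3K_F$ lifts.
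\end{setup}

\begin{prop}\label{conic}
Assume that $K_F^2\ge2$, that $\tau$ acts as $-1$ on $H^0(K_F)$, and that some $G$ has a $\bP^1$-fibration over $\bP^1$ with fibre $\ell$ such that $L\cdot\ell=1$ and $N\cdot\ell=0$. Suppose that there is $Z\in|K_F|$ such that either

(i) $Z$ has type $(1,7)$; or

(ii) $Z$ has type $(1,4)$, and $D$ contains a smooth fibre with coefficient $1$.

\noindent Then $\Phi_3|_F$ is not composed with $\tau$.
\end{prop}
\begin{proof}
{\it Step 1. The shape of $D$.} Contract the vertical $L$-trivial $(-1)$-curves. Then $K_G+2L$ is non-negative on all fibre components and trivial on $\ell$. Hence $K_G+2L\sim k\ell$, and $k\ge0$ because $|3K_F|$ is birational. Every component of a singular fibre is a $(-1)$-curve of $L$-degree $\frac12$ or a $(-2)$-curve of $L$-degree $0$.

Since $N$ is vertical, the horizontal part of $D$ is a section $E$. In particular $D$ has simple normal crossing support. Let $D_y$ be the part of $D$ in the fibre $\ell_y$, and $d_y\in\frac12\mathbb Z$ the coefficient of the component met by $E$. There are two kinds of singular fibres, and in each the $L$-degrees determine $D_y$ from $d_y$.

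(A) $\ell_y=\Gamma_0+\dots+\Gamma_n$ is a chain whose ends are $(-1)$-curves. If $E$ meets $\Gamma_j$, then $D_y=\sum(d_y-\frac12|i-j|)\Gamma_i$.

(D) $\ell_y=\Gamma'+\Gamma''+2(\Theta_1+\dots+\Theta_n)$, where $\Gamma',\Gamma''$ are attached to the end $\Theta_1$ of a chain and $\Theta_n$ is the only $(-1)$-curve. If $E$ meets $\Gamma'$, then
$$D_y=d_y\Gamma'+(d_y-\tfrac12)\Gamma''+\sum(2d_y-\tfrac{i+1}2)\Theta_i.$$

In both cases $d_y>0$. Adjunction on $E$ gives
\begin{equation}\label{sum}
\sum_y d_y=L\cdot E-E^2=k+2-L\cdot E\le k+2.
\end{equation}

{\it Step 2. The general case.} Put $c=\frac37$ in case (i) and $c=\frac34$ in case (ii), so that $cZ$ has type $(c,3)$. By (3.1.2) and Theorem \ref{Key}, it suffices to find integers $n_y\ge0$ with $\lfloor cD_y\rfloor\le n_y\ell_y$ and $\sum n_y\le k$.

In case (ii), take $n_y=\max\{\lceil d_y\rceil-1,0\}$. The first condition follows from Step 1, and the second from \eqref{sum}, as one $d_y$ equals $1$.

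In case (i), $n_y=\lfloor d_y/2\rfloor$ satisfies the first condition, because $2d_y-1\le4n_y+2$ and $c<\frac12$. If $k\ge1$, then $\sum n_y\le\lfloor(k+2)/2\rfloor\le k$. If $k=0$, then $\lfloor cD\rfloor=0$ unless some fibre of kind (D) has $d_y=2$.

{\it Step 3. The remaining case.} Now $-K_G\sim2L$ and $B\equiv6L$. By \eqref{sum}, $E$ is a $(-2)$-curve and all other fibres are smooth. From $7-n=K_G^2=2K_F^2$ we get $n=1$ or $3$, and
$$D=E+2\Gamma'+\tfrac32\Gamma''+3\Theta_1\quad\text{or}\quad
D=E+2\Gamma'+\tfrac32\Gamma''+3\Theta_1+\tfrac52\Theta_2+2\Theta_3.$$
We claim that $\JJ(\frac12B+\frac17D)\supset\mathfrak m_q$ for some point $q\in\Theta_n$ which lies on no other component of $D$.

The ideal is trivial away from $D$. The curve $\Gamma''$ is in $N$, so it misses $B$, and $B$ has degree $0$ on every component of $D$ but $\Theta_n$. It follows that $\Theta_n\not\subset B$. It also follows that $B$ misses the other components of $D$, unless $n=1$ and $B=E+\Gamma'+B'$ with $B'\cdot E=B'\cdot\Gamma'=1$. In that case $E,\Gamma',\Theta_1,B'$ have coefficients $\frac9{14},\frac{11}{14},\frac6{14},\frac7{14}$ in $\frac12B+\frac17D$. The pair is klt at $E\cap\Gamma'$, which is at worst an ordinary triple point of multiplicity $\frac{27}{14}$. It is klt at the other points of $E\cup\Gamma'$ by inversion of adjunction, since $\frac6{14}+\frac7{14}<1$.

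On the rest of $\Theta_n$ we use $B\cdot\Theta_n=3$. Where the local intersection number is $\le2$, the pair $(G,\Theta_n+\frac12B)$ is log canonical, so ours is klt. At most one point $q$ remains. There our ideal contains the adjoint ideal of $(G,\Theta_n+\frac12B)$, which contains $\OO(-\Theta_n)$ and restricts to $\JJ(\Theta_n,\frac32q)=\OO_{\Theta_n}(-q)$. This proves the claim.

The surface $G$ is a weak del Pezzo surface of degree $\ge4$. No $(-2)$-curve passes through $q$, since a $(-2)$-curve meeting $D$ is a component of $D$. So a general $A\in|-K_G|$ through $q$ is smooth, and meets $D$ only at $q$, transversally. By (3.1.1) and Theorem \ref{Key} with $(m,w)=(2,1)$, the corresponding $A_F\in|2K_F|$ has type $(2,1)$. Hence
$$\Delta=\tfrac5{16}Z+\tfrac{13}{16}A_F$$
has type $(\frac{31}{16},3)$. The pair $(G,\frac5{16}D+\frac{13}{16}A)$ is klt. By (3.1.2) and Theorem \ref{Key}, the non-zero section of $K_G+2L$ lifts to $H^0(3K_Y)$.
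\end{proof}

\begin{prop}\label{two}
If $K_F^2=2$ and $w_1\ge7$, then $\Phi_3|_F$ is birational.
\end{prop}
\begin{proof}
We work on $F_c$. Let $Z=Z_1=\operatorname{div}(x)$, $c=\frac37$ and $\JJ=\JJ(cZ)$. By Theorem \ref{Key}, the space $\Lambda=H^0(3K\otimes\JJ)$ lifts to $Y$. It contains $xH^0(2K)$. The components of $Z$ have multiplicity $\le2$, so $\JJ$ has finite colength $l$. Nadel vanishing gives $H^1(2K\otimes\JJ)=0$. Since $H^0(2K\otimes\JJ)\supset xH^0(K)$, we get $l\le3-q(F)$ and
$$\dim\Lambda\ge h^0(2K)+4-l>h^0(2K).$$
We may assume that $\Lambda$ is not birational. By (2.1.1), either $p_g(F)=q(F)=1$, or $q(F)=0$ and $p_g(F)\le2$.

{\it Case 1. $q(F)=1$.} We use (2.1.3). Here $H^0(3K)=H^0(3D)\oplus H^0(K_{E^{(2)}}+2D)$. The second summand has dimension $1$, and lies in $\Lambda$ because $cD$ is klt. So $\Lambda'=H^0(3D\otimes I)$, where $I=\JJ(\frac12B+cD)$, has dimension $\ge4$ and is not birational on $E^{(2)}$.

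Now $\Lambda'$ strictly contains $H^0(2D)$, which defines $E^{(2)}\to(E/{\pm1})^{(2)}=\bP^2$. The Galois closure $E\times E$ has dihedral group of order $8$, so the only intermediate field is that of $E^{(2)}/{\pm1}$. The invariants of $-1$ in $H^0(3D)=\operatorname{Sym}^2\langle1,\wp,\wp'\rangle$ are spanned by $H^0(2D)$ and $\wp'\otimes\wp'$. Hence this space is $\Lambda'$, and $I$ has colength $\ge2$. As $\wp'$ has simple zeros on $D\cong E$, the ideal $I$ vanishes at two distinct points of $D$.

Let $B'$ be $B$ with the component $D$ removed, if present. Since $\frac12+c<1$, the divisor $D+\frac12B'$ is not log canonical at either point. So both contribute at least $3$ to $B'\cdot D\le4$, which is absurd.

{\it Case 2. $q(F)=0$.} Let $W$ be the normalization of the bicanonical image in the field generated by $\Lambda/x^3$. We get a finite morphism $\gamma:F_c\to W$ of degree $\ge2$, and $2Z=\gamma^*Z_W$ for a Cartier divisor $Z_W$. The elements of $\Lambda/x^3$ have poles bounded by $\frac32Z_W$. As $\Lambda\ne xH^0(2K)$, the divisor $Z_W$ is not reduced.

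We have $\deg\gamma\cdot Z_W^2=8$ and $h^0(Z_W)=p_g(F)+3$. If $\deg\gamma>2$, then $W$ is a quadric and $p_g(F)=1$. But then $Z_W$ is twice a ruling of a cone, so $Z$ moves in a linear pencil, a contradiction. Thus $\gamma$ is the quotient by an involution $\tau$. It remains to show that $\Phi_3|_F$ is not composed with $\tau$.

The involution acts trivially on $H^0(2K)$, hence as a scalar on $H^0(K)$. In the notation of \ref{quot}, vanishing gives $\chi(2K_{\hat G}+\delta)=h^0(2K_{\hat G}+\delta)=0$. By Riemann--Roch,
$$K_{\hat G}\cdot L=-\chi(K_{\hat G}+\delta)=p_g(\hat G)-p_g(F).$$
If $x$ were invariant, it would come from a form $x_G$ on $\hat G$ with $L$-trivial divisor. Then $Z_W$, the image of $B+2\operatorname{div}(x_G)$, would be reduced. So $\tau$ acts as $-1$, $K_{\hat G}\cdot L=-p_g(F)<0$, and $\hat G$ is rational.

Contract all $L$-trivial $(-1)$-curves to obtain $G$. The divisor $H=K_G+2L$ is effective by (3.1.2) and (2.1.1). It is non-negative on $(-1)$-curves, hence nef. Moreover $L^2=1$ and $H\cdot L=2-p_g(F)$.

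Suppose $p_g(F)=1$, so that $H^2\le1$. If $H^2=0$, then $K_G\cdot H=-2$ and $H\cdot N=0$. So $|H|$ is a $\bP^1$-fibration to which Proposition \ref{conic}(i) applies. If $H^2=1$, then $H\equiv L\equiv-K_G$, and $W$ is a Du Val del Pezzo surface of degree $1$. On $W$ the ideal $\JJ(cD)$ has finite colength and no $H^1$, so its colength is $\le1$. It therefore contains a member of the pencil $|H|$, and we conclude by (3.1.2).

Suppose $p_g(F)=2$. Then $H\equiv0$, and $G$ is a weak del Pezzo surface of degree $4$ with $-K_G\equiv 2D$. By \eqref{par} and the Hodge index theorem, every $(-1)$-curve $\Gamma$ has $N\cdot\Gamma=1$. Contract $\Gamma$ and then the $N_i$ which it meets. This raises the degree by $2$, while $-K\equiv2D$ and the integrality of $D+\frac12N$ are preserved. Repeating, we reach $\mathbb F_0$ or $\mathbb F_2$. There a ruling $\ell$ has $D\cdot\ell=1$, so $N\cdot\ell$ is even and hence zero. Pull $\ell$ back to $G$ and apply Proposition \ref{conic}(i).
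\end{proof}

\begin{lem}\label{one}
If $K_F^2=p_g(F)=1$ and $Z$ is the canonical curve, then $\JJ(cZ)=\OO_F$ for $c<\frac13$.
\end{lem}
\begin{proof}
We use (2.1.2). The curve $Z=\{x=0\}\subset F_c$ has degree $1$, so it is reduced. At a point of $Z$ we may assume $y_2=1$ and $z_2\ne0$, because $|2K|$ and $|5K|$ are free. Solving the second equation for $z_2$, we get a local equation
$$z^2+x\,u\,l(x^2,y)+g(x^2,y)=0,$$
where $u$ is a unit, $\deg l\le1$ and $\deg g\le3$. So $Z$ has at worst nodes and ordinary cusps, and $(F_c,Z)$ is log canonical away from the cusps.

At a cusp we may take $g(0,y)=y^3$. The germ is a one-parameter deformation of a cusp, so the threshold of $Z$ is that of a Kodaira fibre. It is $\ge\frac13$ unless the singularity is $E_7$ or $E_8$. Write $l=\alpha x^2+\beta y+\gamma$. At a singularity of type $E$ there is no linear term, the quadratic part is $z^2$, and the cubic part in $x,y$ is a cube. These conditions give $\gamma=0$, $\beta=0$ and $\alpha=0$ in turn, and the equation becomes
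$$z^2+y^3+a_1x^4+a_2x^2y^2+a_3x^4y+a_4x^6=0.$$
This is $E_6$ if $a_1\ne0$, and is not Du Val otherwise.
\end{proof}

\section{\bf Proof of the main theorem}
We saw in the introduction that (1) and (2) of Theorem \ref{Main} make $\Phi_3$ non-birational. For the converse, assume in this section that $p_g(V)\ge10$ and that $V$ has no pencil of $(1,2)$- or $(2,3)$-surfaces. Every pencil used below has $r\le3$, hence $w_1\ge4$. So by \ref{pencil} we only need to consider $\Phi_3|_F$.

\begin{thm}\label{d1}
If $d=1$, then $\Phi_3$ is birational.
\end{thm}
\begin{proof}
The pencil induced by $g$ has $r=1$ and $w_1\ge10$. So $H^0(3K_F\otimes\JJ(\frac3{10}Z_1))$ lifts to $Y$. If $K_F^2\le2$, we conclude by Lemma \ref{one} and (2.1.1), or by Proposition \ref{two}.

Let $K_F^2\ge3$. On a log resolution of $Z_1$ the lifted system is $|K+\lceil L\rceil|$, where $L$ is the pull-back of $\frac{17}{10}Z_1$. It contains $Z_1+|2K_F|$, so it is generically finite, and $L^2\ge8.67$. Suppose that $p\ne p'$ lie in a very general fibre of this map. By the Hodge index theorem and parity, a curve $\Gamma\subset F$ through either point has $K_F\cdot\Gamma\ge2$, with equality only if $\Gamma^2=0$. By (2.1.4), $p$ and $p'$ lie on a general fibre $\Gamma$ of a fibration with $e=L\cdot\Gamma=\frac{17}5$. Since $e^2/(e-2)=\frac{289}{35}<8.67$, this contradicts Lemma \ref{conc}.
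\end{proof}

\begin{thm}\label{d3}
If $d=3$, then $\Phi_3$ is birational.
\end{thm}
\begin{proof}
Let $\Sigma_1$ be a general hyperplane section of $\Sigma$, of degree $\ge7$, and let $S\in|M|$ be its preimage.

{\it Case 1. $\Sigma_1$ is not covered by lines.} Apply Lemma \ref{point} to the hyperplane class at a general $y\in\Sigma_1$. By Nadel vanishing, $|K_S+M|_S|$ separates the points of $g^{-1}(y)$. As $H^1(K_{X'}+M)=0$, so does $|K_{X'}+2M|$, and hence $|3K_{X'}|$.

{\it Case 2. $\Sigma_1$ is covered by lines.} Counting pairs of a hyperplane and a line in it, we see that $\Sigma$ is covered by a family of lines of dimension $\ge 3$. By (2.2.2) it is swept out by planes, and by (2.2.3) a general point lies on only one of them. We get a pencil with $r=3$ such that $U_3$ maps $F$ onto $\bP^2$, say with degree $k$. We may assume $k\ge2$.

Fix distinct $Z_1,Z_2$, and take a log resolution $\sigma$ of $Z_1+Z_2$ and of the net. Write $\sigma^*Z_i=Z_0+H_i$, where $Z_0$ is the fixed part of the net. Take $Z_3$ general and put $C=H_3$. Then $\sigma^*K_F\cdot C=k+Z_0\cdot C\ge3$. Indeed, otherwise the Hodge index theorem gives $K_F^2\le2$, and $F$ is a $(2,3)$-surface. Apply Corollary \ref{curve} with
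$$\Delta=\tfrac6{25}(Z_1+Z_2)+\tfrac{21}{25}Z_3,\qquad\Delta^+=\tfrac6{25}(Z_1+Z_2)+Z_3.$$
This is allowed because $\frac6{25}p_g(V)+\frac{15}{25}w_3\ge3$.

If $\sigma^*K_F\cdot C\ge4$, then $Q\cdot C\ge\frac{52}{25}$. If $\sigma^*K_F\cdot C=3$, the components of $2Z_0+H_1+H_2$ which meet $C$ have coefficient at most $2Z_0\cdot C+k\le4$. They do not contribute to $\lfloor\frac6{25}\sigma^*(Z_1+Z_2)\rfloor$, so $Q\cdot C=3$. In both cases $\Phi_3$ is birational on $C$, the preimage of a general line. Hence it is birational on $F$.
\end{proof}

\begin{thm}\label{d2a}
If $d=2$ and $\Sigma$ is covered by lines or conics, then $\Phi_3$ is birational.
\end{thm}
\begin{proof}
By (2.2.3) we get a pencil such that $g$ maps $F$ onto a line ($r=2$) or a conic ($r=3$). Let $C_1+\dots+C_j\subset F$ be the fibre over a general point $y$ of this curve, and put $C=C_1$. We have $K_F\cdot C\ge2$, since otherwise $K_F^2=1$ and $F$ is a $(1,2)$-surface. We apply Corollary \ref{curve} with $\Delta=\frac3{10}(Z_1+\dots+Z_r)$.

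{\it Case 1. $r=3$.} Here $U_3=H^0(\bP^1,\OO(2))$. Choose $Z_i$ vanishing to order $i-1$ at $y$, and take $\Delta^+=\Delta+\frac1{20}Z_3$. Then $t=\frac{19}{20}$, so $\Phi_3$ separates the $C_i$ and is birational on each.

{\it Case 2. $r=2$.} Choose $Z_2=Z_0+\sum C_i$, where $Z_0$ is the fixed part of $U_2$. The choice $\Delta^+=\frac3{10}Z_1+Z_2$ shows that $\Phi_3$ separates the $C_i$, and gives
\begin{equation}\label{deg}
Q\cdot C\ge\tfrac7{10}K_F\cdot C.
\end{equation}
So we are done if $K_F\cdot C\ge3$. If $j\ge2$, the choice $\Delta^+=\Delta+\frac7{10j}(Z_0+jC)$ has $t\le\frac{19}{20}$, and we are done again.

Let $j=1$ and $K_F\cdot C=2$. Then $K_F^2\ge2$ and $C^2\in\{0,2\}$. Note that $w_1\ge7$ or $w_2\ge4$.

If $C^2=2$, then $K_F^2=2$ and $Z_0=0$. For $w_1\ge7$ use Proposition \ref{two}. For $w_2\ge4$, note that the general member $Z_2=C$ is smooth. Thus $\JJ(\frac34Z_2)=\OO_F$, and all of $H^0(3K_F)$ lifts.

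If $C^2=0$, then $|C|$ is a genus $2$ fibration over $\bP^1$. Let $\tau$ be its hyperelliptic involution. By \eqref{deg}, $\Phi_3|_F$ is birational or is the quotient by $\tau$. The latter is excluded by Proposition \ref{conic}, applied to $Z_1$ if $w_1\ge7$ and to $Z_2$ if $w_2\ge4$.
\end{proof}

\begin{thm}\label{d2b}
Assume that $d=2$, that $\Sigma$ is covered neither by lines nor by conics, and that $\Phi_3$ is not birational. Then $\Sigma$ is $\bP^2$ embedded by $|\OO(3)|$, $\xi=\frac32$, and $\Phi_3$ is not birational on $C$.
\end{thm}
\begin{proof}
By (2.2.1) and Lemma \ref{xi}, $\xi\ge\frac32$. Let $H$ be the hyperplane class and $y\in\Sigma$ a general point. If $H^2\ge10$, Lemma \ref{point} applied to $\frac23H$ gives $D\sim_\bQ\lambda H$ with $\lambda<\frac23$ and $\JJ(D)=\mathfrak m_y$ near $y$. Otherwise $(\Sigma,H)=(\bP^2,\OO(3))$ by (2.2.1). Then three lines through $y$ with coefficient $\frac23$ give such a $D$ with $\lambda=\frac23$.

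Put $Q=2K_{X'}-\lfloor\lambda R+2E_\pi\rfloor$, so that
$$Q\equiv(2-\lambda)P+g^*D+\{\lambda R+2E_\pi\}.$$
Over a neighbourhood of $y$, the map $g$ is smooth and the support of $R+E_\pi$ is \'etale. So there the multiplier ideal of $g^*D+\{\lambda R+2E_\pi\}$ is the ideal of $g^{-1}(y)=\bigsqcup C_i$. By Nadel vanishing, $H^0(K_{X'}+Q)$ maps onto $\bigoplus H^0(K_{C_i}+Q|_{C_i})$. Thus $\Phi_3$ separates the $C_i$, so it is not birational on $C$. Hence $2\ge Q\cdot C\ge(2-\lambda)\xi$, which forces $\lambda=\frac23$ and $\xi=\frac32$.
\end{proof}

\begin{thm}\label{X20}
In the situation of Theorem \ref{d2b}, the canonical model $X_c$ is a hypersurface of degree $20$ in $\bP(1,1,1,4,10)$.
\end{thm}
\begin{proof}
Let $S$ be the preimage of a general line of $\bP^2$, so that $M\sim3S$. Let $j$ be the number of components of a general fibre of $g$, and let $E$ be as in Lemma \ref{xi}.

{\it Step 1. The canonical class is divisible by $3$.} Put $L=(2P-\frac13R-S)|_S\equiv\frac53P|_S$. By vanishing, $|K_S+\lceil L\rceil|$ lifts to a subsystem of $|3K_{X'}|$. As $L\cdot C=\frac52$, Lemma \ref{conc} gives $L^2\le\frac{25}2$. So
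$$\tfrac92\ge P^2\cdot S\ge3P\cdot S^2=\tfrac92j.$$
Thus $j=1$. The Hodge inequality gives $P^3\le(P^2\cdot S)^2/(P\cdot S^2)=3P^2\cdot S$, whence $P^2\cdot R=0$. So $R$ is contracted on $X_c$. Therefore $K_{X_c}\sim3A$, where $A$ is the image of $S$, $A^3=\frac12$, and $A$ pulls back to $S+\frac13R$.

Let $x_0,x_1,x_2\in H^0(A)$ be the coordinates of $\bP^2$. Since $A^3=A\cdot C$, two general members of this net meet exactly in the image of $C$. A third one meets that curve only at the image of $E\cap C$. Hence the net has a single base point $o$, and $E$ is contracted to $o$.

{\it Step 2. The point $o$ is of type $\frac12(1,1,1)$.} Let $\widetilde X\to(X_c,o)$ be the index one cover of $A$, with group $\mu_n$. Then $K_{\widetilde X}$ is Cartier, and the $x_i$ define a finite map of germs $\widetilde X\to\bC^3$. Extend $\operatorname{ord}_E$ to a valuation $v$ on $\widetilde X$. By Lemma \ref{xi}, it has log discrepancy $\frac32$ and $v(x_i)=\frac12$.

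Since $E$ dominates $\bP^2$, $v$ restricts to $\frac12\operatorname{ord}_0$ on $\bC^3$, which also has log discrepancy $\frac32$. The two log discrepancies differ by the value of $v$ on the Jacobian, so the Jacobian is a unit. By purity of the branch locus, $\widetilde X\cong(\bC^3,0)$, with $\mu_n$ acting by scalars. Finally $n=2$, because $\operatorname{ord}_E$ has value group $\mathbb Z$.

{\it Step 3. The equation.} Let $\hat X$ be the blow-up of $o$. Its exceptional divisor is $E\cong\bP^2$, with normal bundle $\OO(-2)$. The net becomes a morphism $h:\hat X\to\bP^2$, and $K_{\hat X}\sim3S+2E$. The divisor $E$ is an $h$-ample Cartier divisor and a section of $h$. As $\hat X$ is Cohen--Macaulay, $h$ is flat. Every fibre is an integral curve of arithmetic genus $2$ with dualizing sheaf $\OO(2p)$, where $p$ is its point on $E$.

Hence, for $i\ge1$, the quotient $h_*\OO(iE)/h_*\OO((i-1)E)$ is zero if $i=1,3$, and is $\OO(-2i)$ otherwise. Line bundles on $\bP^2$ have no $H^1$, so these filtrations split. We get sections $y\in H^0(4S+2E)$ and $z\in H^0(10S+5E)$ which do not vanish on $E$. It follows that the monomials $x^Iy^az^b$ of degree $k$ with $b\le1$ form a basis of
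$$H^0(X_c,kA)=H^0(\hat X,kS+\lfloor k/2\rfloor E).$$
So the section ring of $A$ has generators of degrees $1,1,1,4,10$ and a single relation, of degree $20$.
\end{proof}

Theorem \ref{Main} follows from Theorems \ref{d1}--\ref{X20}.

\section{\bf Application to $\Phi_4$}
Lemma \ref{xi} turns the criterion of Chen and Zhang into a statement on pencils.

\begin{prop}\label{four}
If $p_g(V)\ge5$ and $\Phi_4$ is not birational, then $V$ has a pencil of $(1,2)$-surfaces.
\end{prop}
\begin{proof}
By \cite[Theorem 4.1]{CZ1}, either $d=1$ and $g$ induces such a pencil, or $d=2$ and $\xi=1$. In the second case, Lemma \ref{xi} and (2.2.1) show that $\Sigma$ is covered by lines, or is the image of $\bP^2$ under a system of conics. Take the pencil given by the lines of $\Sigma$, which has $r=2$ and $w_1\ge3$, or else the one given by a pencil of lines of $\bP^2$.

In both cases $F$ is covered by the curves $C$, and $K_Y-2F$ is numerically equivalent to an effective divisor. Let $N$ be the nef part of $K_Y+F$ from \ref{pencil}. Since $3K_Y\equiv2(K_Y+F)+(K_Y-2F)$, the class $3P-2N$ is pseudo-effective on a common resolution. Hence $3=3\xi\ge2K_F\cdot C$, so $K_F\cdot C=1$. A minimal surface of general type covered by curves of canonical degree $1$ is a $(1,2)$-surface (\cite[Lemma 2.5]{CC}).
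\end{proof}

Theorem \ref{Main} and Example \ref{E1} give $p(3)=11$. Proposition \ref{four} and Example \ref{E2} give $p(4)=5$. The rest of Corollary \ref{Cor} follows from \cite{Ch}, because $\Phi_m$ factors through $\Phi_{m+1}$ when $p_g>0$.

\end{document}
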